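\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Critical periods of potential systems]{Critical periods of polynomial potential systems with real equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a nonlinear polynomial $g$ has only real zeros, then the period function of $\ddot x+g(x)=0$ is strictly convex on every period annulus, and so has at most one critical point there. We also bound the number of turning points on each solution branch of the associated Dirichlet problem, independently of the degree.
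\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a real polynomial of degree $n\ge2$, let $V(x)=\int_0^xg$, and consider the potential system
\begin{equation}\label{system}
\dot x=y,\qquad \dot y=-g(x).
\end{equation}
Its periodic orbits form finitely many period annuli. On an annulus $\Pi$ the period is an analytic function $T$ of the energy $h=y^2/2+V(x)$. We write $Z(\Pi)$ for the number of zeros of $T'$ (the \emph{critical periods}), counted with multiplicity. The problem of bounding $Z(\Pi)$ goes back to Chow and Sanders \cite{CS}, and is a close relative of the infinitesimal 16th Hilbert problem. We solve it, for every $n$, in the case when all the zeros of $g$ are real. The answer is $Z(\Pi)\le1$.

A second source of the question is the exact count of solutions of two-point boundary value problems, which Smoller and Wasserman \cite{SW} reduced to the study of a time map. Already for the cubic $g(u)=(u-a)(u-b)(c-u)$ with $0<a<b<c$, the proofs in \cite{W,KLO96} need extra conditions on $a,b,c$, and the general case was completed with the help of a computer \cite{KLO05}. We obtain the corresponding result in every degree.

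The difficulty lies in the orbits which surround several equilibria. For an annulus around a single nondegenerate center, Schaaf \cite{S85} proved that $T$ is increasing when the zeros of $g$ are real; see also \cite{S90}. For arbitrary annuli, the bound $Z(\Pi)\le1$ is due to Gavrilov \cite{G93} when $n=3$, and to Li and Lu \cite{LL} when $n=4$ and the zeros are real. Yang and Zeng \cite{YZ} removed the computer algebra from the latter proof, and obtained partial results in higher degree. To our knowledge the question has remained open for $n\ge5$. The general estimates for zeros of Abelian integrals \cite{BNY}, including the recent polynomial one \cite{poly}, grow with the degree.

We borrow our method from Bobie\'nski and Gavrilov \cite{BG}, who build on \cite{P,G11}. They continue the Dulac maps of a Darboux system to a complex domain bounded by the curves on which these maps are real. They then control the real zeros through an imaginary part on the boundary (the ``Petrov trick''). We do the same with the map which exchanges the two endpoints of an oscillation, and we express the period as an integral of boundary values. What makes the bound sharp is a new ordering property of the complex roots of $V(x)=t$, Proposition \ref{order}. The usefulness of real critical values for Petrov's method in the hyperelliptic case was pointed out by Novikov and Yakovenko \cite{NY}.

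\section{Statement of the results}

Unless otherwise stated, $g$ has degree $n\ge2$ and its zeros $a_1\le\dots\le a_n$ are all real. Multiple zeros are allowed.

\begin{theorem}\label{main}
Let $\Pi$ be a period annulus of \eqref{system}, on which the energy ranges over $(h_-,h_+)$. There is a continuous function $\rho\ge0$ on $\R$, zero on $(h_-,h_+)$ and $O(|t|^{1/(n+1)})$ at infinity, such that
\begin{equation}\label{rep}
T(h)=\frac1{\sqrt2}\int_{\R}\frac{\rho(t)\,dt}{|t-h|^{3/2}},\qquad h_-<h<h_+ .
\end{equation}
In particular all even derivatives of $T$ are positive, and $Z(\Pi)\le1$. More precisely:
\begin{enumerate}
\item[(a)] if $\Pi$ surrounds only one zero of $g$ and this zero is simple, then $T^{(r)}>0$ for all $r\ge0$;
\item[(b)] if $\Pi$ is unbounded, then $(-1)^rT^{(r)}>0$ for all $r\ge0$;
\item[(c)] in all other cases $Z(\Pi)=1$, and the critical period is a minimum.
\end{enumerate}
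The total number of critical periods of \eqref{system} is at most $\lfloor n/2\rfloor-1$, and this bound is attained for every $n$.
\end{theorem}

Recall that the Laguerre--P\'olya class consists of the entire functions which are locally uniform limits of real polynomials with only real zeros. It contains, for instance, every real trigonometric polynomial with only real zeros.

\begin{corollary}\label{LP}
If $g$ belongs to the Laguerre--P\'olya class, then on every period annulus of \eqref{system} the function $T$ is convex. It is either constant or has at most one critical point.
\end{corollary}

Consider next, for $\lambda>0$, the Dirichlet problem
\begin{equation}\label{dir}
u''+\lambda g(u)=0\ \text{ and }\ u>0\ \text{ on }(-1,1),\qquad u(\pm1)=0 .
\end{equation}
The solutions with $u'(\pm1)\ne0$ are parameterized by their maximum $\alpha=u(0)$. It ranges over the open set
\[
\mathcal A=\{\alpha>0:\ g(\alpha)>0,\ \ V<V(\alpha)\text{ on }[0,\alpha)\},
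\]
and it determines $\lambda$ by
\begin{equation}\label{lambda}
\sqrt{2\lambda(\alpha)}=\int_0^\alpha\frac{dx}{\sqrt{V(\alpha)-V(x)}} .
\end{equation}
The connected components of $\mathcal A$ will be called \emph{branches}, and the critical points of $\lambda(\alpha)$ \emph{turning points}.

\begin{theorem}\label{second}
Let $k$ be the number of negative zeros of $g$, counted with multiplicity. Every branch of \eqref{dir} has at most $2\lfloor k/2\rfloor+1$ turning points, counted with multiplicity. If $g(0)>0$, then the branch issuing from $\alpha=0$ has at most $2\lfloor k/2\rfloor$ of them.

In particular, if all the zeros of $g$ are positive and $g(0)>0$, then the first branch is monotone, and every other bounded branch has exactly one turning point.
\end{theorem}

\begin{remark}
The reality of the zeros cannot be dropped from Theorem \ref{main}. Take $g=x(2-x)((x-1)^2+\varepsilon)$. As $\varepsilon\to0^+$, the period at the level $V(1)$ tends to infinity, while it stays bounded at fixed levels on either side. Hence $T$ has a local maximum. It is followed by a minimum, because $T$ tends to infinity at the saddle loop. We do not settle the problem of Chow and Sanders for polynomials with non-real zeros. Neither do we claim that Theorem \ref{second} is sharp for all $k\ge2$.
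\end{remark}

\section{The inverse branches of the potential}

We put $N=n+1\ge3$, $a_0=-\infty$, $a_{n+1}=+\infty$, and $c_j=V(a_j)$ for $1\le j\le n$. The open upper half-plane is denoted by $\HH$, and the mirror image of a set $E$ in the real axis by $E^*$.

\subsection{The curves on which $V$ is real}
The subdivision of the plane by $V^{-1}(\R)$ is a classical tool, see for instance \cite{M}. We shall need the fact that its non-real curves have no horizontal tangents.

\begin{proposition}\label{curves}
The set $\Gamma=\{x\in\HH:\im V(x)=0\}$ is the union of $n$ graphs
\[
\Gamma_j=\{\xi_j(\eta)+i\eta:\ \eta>0\},\qquad \xi_1<\dots<\xi_n ,
\]
where the functions $\xi_j$ are real analytic. The curve $\Gamma_j$ starts at $a_j$ and goes to infinity in the direction $\arg x=\pi-\pi j/N$. The function $\im V$ changes sign across $\Gamma_j$, and $V$ is strictly monotone along $\Gamma_j$.
\end{proposition}

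\begin{proof}
As $V$ has no critical point in $\HH$, the set $\Gamma$ is a smooth curve and $V$ is strictly monotone on each of its components. Near a real point $a$ at which $g$ vanishes to order $r\ge0$, we have $V-V(a)=\pm z^{r+1}$ in a real local coordinate $z$. Hence exactly $r$ arcs of $\Gamma$ end at $a$. In the same way, exactly $n$ arcs of $\Gamma$ go to infinity, one in each of the directions $\pi l/N$, $1\le l\le n$.

No component has both ends on the real axis, since the harmonic function $\im V$ would then vanish on the boundary of a bounded domain. The $n$ arcs which leave the real axis therefore belong to $n$ distinct components, and $\im x\to+\infty$ along each of them. Each of these components meets every line $\im x=\eta>0$.

But $\xi\mapsto\im V(\xi+i\eta)$ is a polynomial of degree $n$. So the $n$ intersection points are all its zeros, and they are simple. Denoting them by $\xi_1(\eta)<\dots<\xi_n(\eta)$, we obtain all the assertions.
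\end{proof}

\subsection{Analytic continuation of the real roots}
Put $\xi_0=-\infty$, $\xi_{n+1}=+\infty$ and
\[
G_j=\{\xi+i\eta:\ \eta>0,\ \xi_j(\eta)<\xi<\xi_{j+1}(\eta)\},\qquad 0\le j\le n .
\]
The function $\im V$ has a constant sign $\sigma_j$ on $G_j$, and these signs alternate. If $a_j<a_{j+1}$, then $\sigma_j$ is the sign of $g$ on $(a_j,a_{j+1})$.

\begin{proposition}\label{branches}
For $0\le j\le n$ there is an inverse branch $x_j$ of $V$ which maps $\HH$ biholomorphically onto $G_j$ if $\sigma_j=1$, and onto $G_j^*$ if $\sigma_j=-1$. It extends continuously to $\HH\cup\R$. As $t$ increases along $\R$, the point $x_j(t)$ moves as follows.
\begin{itemize}
\item If $\sigma_j=1$, it descends $\Gamma_j$, runs along the real axis from $a_j$ to $a_{j+1}$, and ascends $\Gamma_{j+1}$.
\item If $\sigma_j=-1$, it ascends $\Gamma_{j+1}^*$, runs along the real axis from $a_{j+1}$ to $a_j$, and descends $\Gamma_j^*$.
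\end{itemize}
Here $\Gamma_0$ and $\Gamma_{n+1}$ are empty. The function $x_j$ is holomorphic at all real points $t_0$ other than $c_j$ and $c_{j+1}$, and
\begin{equation}\label{growth}
x_j'(t)=O(|t-t_0|^{1/N-1})\ \text{ as }t\to t_0\in\R,\qquad
x_j'(t)=O(|t|^{1/N-1})\ \text{ as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
The domain $G_j$, respectively $G_j^*$, is a connected component of $V^{-1}(\HH)$. The map $V$ is proper and its critical values are real. It therefore restricts to a covering of $\HH$ by this component, which must be one-to-one.

The boundary of the component is a Jordan curve on the Riemann sphere. So the inverse map extends to an orientation preserving homeomorphism of the boundaries, which is the motion described above. The only critical points of $V$ on this boundary are $a_j$ and $a_{j+1}$. The estimates \eqref{growth} follow from the Puiseux expansions of the algebraic function $x_j$, whose ramification indices are at most $N$.
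\end{proof}

\begin{remark}
If an orbit of \eqref{system} oscillates between $x_i(h)$ and $x_j(h)$, then $x_j\circ x_i^{-1}$ is the half-return map of the line $\{y=0\}$. Proposition \ref{branches} extends it to a biholomorphic map $G_i^*\to G_j$. This is the analogue of the continuation of the Dulac maps in \cite[Section 3.2]{BG}.
\end{remark}

\subsection{The order of the real parts}
The following property does not involve the level $t$ at which two roots leave the real axis. This is why it applies to all annuli at once.

\begin{proposition}\label{order}
For every $t\in\HH\cup\R$ we have
\[
\re x_0(t)\le\re x_1(t)\le\dots\le\re x_n(t).
\]
\end{proposition}

\begin{proof}
Fix $j$ with $1\le j\le n$, and put $d=x_j-x_{j-1}$. Changing $V$ into $-V$ reverses all the signs $\sigma_l$ and changes $x_l(t)$ into $\overline{x_l(-\bar t\,)}$. We may thus assume that $\sigma_j=1$ and $\sigma_{j-1}=-1$.

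For real $t<c_j$ we have $x_j(t)\in\Gamma_j$ and $x_{j-1}(t)\in\Gamma_j^*$. Since $V$ is injective on $\Gamma_j$, these two points are complex conjugate. Hence
\begin{equation}\label{imag}
\re d(t)=0\qquad\text{for }t\le c_j .
\end{equation}
For real $t>c_j$, each of the two points first stays on the real axis and then possibly moves away from it along $\Gamma_{j+1}$, respectively $\Gamma_{j-1}^*$. By Proposition \ref{curves} these curves are graphs over the imaginary axis. So $\im x_j$ is nondecreasing and $\im x_{j-1}$ is nonincreasing. Therefore $\im d'(t)\ge0$ for $t>c_j$, wherever the derivative exists.

Consider in $\HH$ the function
\[
\psi(t)=\sqrt{t-c_j}\;d'(t),
\]
where the square root takes its values in the first quadrant. It is real on $(-\infty,c_j)$ by \eqref{imag}, and $\im\psi\ge0$ on $(c_j,+\infty)$. By \eqref{growth} it has finitely many singularities on $\R$, each of order less than one, and it is $O(|t|^{1/N-1/2})$ at infinity. As $N\ge3$, this exponent is negative. Cauchy's formula therefore applies and gives
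\[
\im\psi(t)=\frac1\pi\int_\R\frac{\im t}{|s-t|^2}\,\im\psi(s)\,ds\ \ge\ 0,\qquad t\in\HH .
\]

Now put $\Delta(w)=d(c_j+w^2)$ for $w=\beta+i\gamma$ in the first quadrant. Then $\Delta'(w)=2\psi(c_j+w^2)$, so that
\[
\frac{\partial}{\partial\gamma}\re\Delta(\beta+i\gamma)=-\im\Delta'(\beta+i\gamma)\le0 .
\]
By \eqref{imag} we have $\re\Delta(i\gamma)=0$. Since $\Delta'\to0$ at infinity, it follows that $\re\Delta(\beta+i\gamma)\to0$ as $\gamma\to+\infty$ with $\beta$ fixed. A nonincreasing function with limit zero is nonnegative. Thus $\re d\ge0$ in $\HH$, and by continuity on $\R$.
\end{proof}

\section{The time map and its boundary values}

We treat the two problems together. In both of them we are given an interval $(h_-,h_+)$ and an increasing family of segments $J_h$, $h_-<h<h_+$, and we study the \emph{time map}
\[
S(h)=\int_{J_h}\frac{dx}{\sqrt{h-V(x)}} .
\]

\smallskip
(P) \emph{The periodic problem.} The orbits of a period annulus project onto segments $J_h=[x_i(h),x_j(h)]$, with endpoints in $(a_i,a_{i+1})$ and $(a_j,a_{j+1})$. Here $i<j$, $\sigma_i=-1$ and $\sigma_j=1$. The pair $(i,j)$ determines the annulus, and
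\begin{equation}\label{ends}
h_-=\max(c_{i+1},\dots,c_j),\qquad h_+=\min(c_i,c_{j+1}),
\end{equation}
where $c_0$ and $c_{n+1}$ are read as $+\infty$. We have $T=\sqrt2\,S$, and we put $\ell=x_j-x_i$.

\smallskip
(D) \emph{The Dirichlet problem.} A branch lies in an interval $(a_j,a_{j+1})$ with $\sigma_j=1$, and $h=V(\alpha)$ is a coordinate on it. Here $J_h=[0,x_j(h)]$ and $h_+=c_{j+1}$, while $h_-$ is the maximum of $V$ on $[0,\max(a_j,0)]$. By \eqref{lambda} we have $\lambda=S^2/2$, and we put $\ell=x_j$.

\smallskip
For $t<h_+$ let $m(t)$ be the length of the set
\[
E_t=\{x\in J_h:\ V(x)<t\},
\]
which does not depend on the choice of $h\in(\max(t,h_-),h_+)$. The function $m$ is absolutely continuous on compact intervals and vanishes near $-\infty$. On $(h_-,h_+)$ it coincides with $\ell$. Define
\begin{equation}\label{rho}
\rho(t)=\begin{cases}
\re\ell(t)-m(t),& t\le h_-,\\
0,& h_-<t<h_+,\\
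\im\ell(t),& t\ge h_+ .
\end{cases}
\end{equation}
This function is continuous, and it is $O(|t|^{1/N})$ at infinity. By Proposition \ref{branches}, $\im x_j\ge0$ when $\sigma_j=1$ and $\im x_i\le0$ when $\sigma_i=-1$. Hence in both problems
\begin{equation}\label{right}
\rho(t)\ge0\qquad\text{for }t\ge h_+ .
\end{equation}

\begin{proposition}\label{formula}
For $h_-<h<h_+$ we have
\begin{equation}\label{Srep}
S(h)=\frac12\int_\R\frac{\rho(t)\,dt}{|t-h|^{3/2}} .
\end{equation}
\end{proposition}

\begin{proof}
The image under $V$ of the Lebesgue measure on $J_h$ is $m'(t)\,dt$, so that
\begin{equation}\label{abel}
S(h)=\int_{-\infty}^h\frac{m'(t)\,dt}{\sqrt{h-t}} .
\end{equation}
Consider in $\HH$ the function $\ell'(t)(h-t)^{-1/2}$. We take the branch of $(h-t)^{-1/2}$ which is positive for $t<h$, and which therefore equals $i(t-h)^{-1/2}$ for $t>h$. By \eqref{growth}, this function has finitely many singularities on $\R$, each of order less than one. At infinity it is $O(|t|^{1/N-3/2})$, and $1/N-3/2<-1$. Its integral along $\R$ is thus zero. Taking the real part, and using that $\ell$ is real on $(h_-,h_+)$, we get
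\[
0=\int_{-\infty}^h\frac{\re\ell'(t)\,dt}{\sqrt{h-t}}-\int_{h_+}^{\infty}\frac{\im\ell'(t)\,dt}{\sqrt{t-h}} .
\]
Subtracting this identity from \eqref{abel} gives
\[
S(h)=-\int_{-\infty}^{h_-}\frac{\rho'(t)\,dt}{\sqrt{h-t}}+\int_{h_+}^{\infty}\frac{\rho'(t)\,dt}{\sqrt{t-h}} ,
\]
the last integral being absent if $h_+=+\infty$. It remains to integrate by parts. There are no boundary terms, since $\rho$ vanishes at $h_\pm$ and is $o(|t|^{1/2})$ at infinity.
\end{proof}

In particular $\rho\not\equiv0$, because $S>0$. Let $\Lambda$ be the arc of the real projective line which goes from $h_+$ to $h_-$ through infinity. On $\Lambda$ we put $\tilde\rho(t)=\rho(t)$ for $t\ge h_+$, and $\tilde\rho(t)=-\rho(t)$ for $t\le h_-$. The next statement is the form which the Petrov trick takes here. Its proof is the classical rule of signs for a totally positive kernel \cite{K}, which we include for completeness.

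\begin{proposition}\label{petrov}
The number of zeros of $S'$ in $(h_-,h_+)$, counted with multiplicity, does not exceed the number of sign changes of $\tilde\rho$ along $\Lambda$.
\end{proposition}

\begin{proof}
Fix $h_0\in(h_-,h_+)$, and put $\zeta=h-h_0$ and $v=1/(t-h_0)$. The coordinate $v$ maps $\Lambda$ onto a compact interval $I$, and $|t-h|=|t-h_0|(1-\zeta v)$ with $1-\zeta v>0$. By \eqref{Srep},
\[
S'(h)=\frac34\int_\Lambda\frac{\tilde\rho(t)\,|dt|}{|t-h|^{5/2}}=\int_I\frac{\mu(v)\,dv}{(1-\zeta v)^{5/2}} ,
\]
where $\mu$ is integrable and has the sign of $\tilde\rho$.

Suppose that $\mu$ has $r$ sign changes. Choose $v_1,\dots,v_r\in I$ such that $\mu(v)\prod_l(v-v_l)$ does not change sign. For $s>0$, $v_l\in I$ and any integrable $\nu$ we have
\[
\frac{d}{d\zeta}\left[(1-\zeta v_l)^s\int_I\frac{\nu(v)\,dv}{(1-\zeta v)^{s}}\right]
=s(1-\zeta v_l)^{s-1}\int_I\frac{(v-v_l)\,\nu(v)\,dv}{(1-\zeta v)^{s+1}} .
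\]
Applying this identity $r$ times, starting from $\nu=\mu$ and $s=5/2$, we arrive at a function without zeros. By Rolle's theorem each step removes at most one zero.
\end{proof}

\section{Proof of Theorem \ref{main}}

We are in the situation (P). Formula \eqref{rep} is Proposition \ref{formula}. In view of \eqref{right}, it remains to show that $\rho(t)\ge0$ for $t\le h_-$.

The set $E_t$ is a finite union of intervals, whose endpoints are real roots of $V(x)=t$ in $J_h$. Such a root belongs to $[a_l,a_{l+1}]$ for some $l$ with $i\le l\le j$. By Proposition \ref{branches} it is equal to $x_l(t)$. Proposition \ref{order} now shows that $\re x_i(t)\le\re x_j(t)$ and
\[
E_t\subset[\re x_i(t),\re x_j(t)] .
\]
Hence $m(t)\le\re\ell(t)$, that is to say $\rho(t)\ge0$.

Differentiating \eqref{rep} we obtain
\[
T^{(r)}(h)=C_r\int_\R\frac{\sgn(t-h)^r\,\rho(t)\,dt}{|t-h|^{r+3/2}},\qquad C_r>0 .
\]
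As $\rho\ge0$ and $\rho\not\equiv0$, the even derivatives are positive. In particular $T''>0$, so $Z(\Pi)\le1$.

In case (a) we have $j=i+1$ and $h_-=c_j$. For $t\le h_-$ the set $E_t$ is empty, and $\re\ell(t)=0$ by \eqref{imag}. Thus $\rho$ is supported in $[h_+,+\infty)$ and all derivatives of $T$ are positive. In case (b) we have $h_+=+\infty$. Then $\rho$ is supported in $(-\infty,h_-]$ and the derivatives alternate in sign.

In case (c) we have $j-i\ge3$ and $h_+<+\infty$. It suffices to show that $T$ tends to infinity at both ends of $(h_-,h_+)$. By \eqref{ends}, one endpoint of $J_h$ tends to a zero $a$ of $g$ as $h\to h_+$, and $V(a)=h_+$. The function $(h_+-V)^{-1/2}$ is not integrable near $a$, so $T\to\infty$ by Fatou's lemma. If $a_{i+1}<a_j$, the same argument applies as $h\to h_-$, because the maximum $h_-$ of $V$ on $[a_{i+1},a_j]$ is attained at a zero of $g$. If $a_{i+1}=a_j$, this zero has multiplicity at least three. Then $\ell(h)\ge C(h-h_-)^{1/4}$ near $h_-$, with $C>0$, and
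\[
T(h)\ge\sqrt2\,\ell(h)(h-h_-)^{-1/2}\to\infty .
\]

Next we count the annuli of type (c). To each of them associate the set $\{i+1,\dots,j\}$. These are distinct proper subsets of $\{1,\dots,n\}$, of odd cardinality at least three, and any two of them are nested or disjoint. We claim that such a family has at most $\lfloor n/2\rfloor-1$ members. Let $n_1,\dots,n_q$ be the cardinalities of its maximal members. By induction on $n$, the $l$-th of them contains at most $(n_l-1)/2$ members, itself included. Moreover $\sum_l(n_l-1)\le n-2$, since either $q\ne1$ or $n_1<n$. The claim follows.

Finally, take
\[
g=x(r+1-x)\prod_{l=1}^{r}(x-l)^2\ \text{ if }n=2r+2,\qquad
g=x\prod_{l=1}^{r+1}(x-l)^2\ \text{ if }n=2r+3 .
\]
The potential decreases on $(-\infty,0)$ and increases on $(0,r+1)$. Each energy interval $(V(l),V(l+1))$, $1\le l\le r$, carries an annulus of type (c). This gives $r=\lfloor n/2\rfloor-1$ critical periods. \qed

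\begin{proof}[Proof of Corollary \ref{LP}]
Let $g_\nu\to g$ locally uniformly, where the polynomials $g_\nu$ have only real zeros. Let $h_0$ be the energy of a periodic orbit of \eqref{system}. For $h$ near $h_0$ and $\nu$ large, the system defined by $g_\nu$ has a nearby family of periodic orbits, whose periods $T_\nu(h)$ converge to $T(h)$. The functions $T_\nu$ are convex by Theorem \ref{main}, or constant if $g_\nu$ is linear. Hence $T$ is convex. As $T'$ is analytic and nondecreasing, it either vanishes identically or has at most one zero.
\end{proof}

\section{Proof of Theorem \ref{second}}

We are in the situation (D). Put $K=2\lfloor k/2\rfloor+1$. This is the largest odd integer not exceeding $k+1$, and $K\ge k$. Since $a_{j+1}>0$, we have $j\ge k$. Note also that $x_j>0$ on $(h_-,h_+)$.

We first observe that for $t\le h_-$ the number $\rho(t)$ is either zero or has the sign of $\re x_j(t)$. This is clear if $E_t$ is empty, for then $\rho(t)=\re x_j(t)$. Otherwise let $z=\sup E_t$. It is a positive root of $V(x)=t$, and it equals $x_l(t)$ for some $l\le j$. By Proposition \ref{order},
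\[
0<m(t)\le z\le\re x_j(t).
\]
So $\re x_j(t)>0$ and $\rho(t)\ge0$.

Next we show that $\re x_j$ changes sign at most $K$ times on $(-\infty,h_+)$. Let $\varepsilon>0$ be so small that $g$ has no zeros in $[-\varepsilon,0)$, and let $s$ be the number of sign changes of $\re x_j+\varepsilon$ on $(-\infty,h_+)$. Any finite alternation of signs of $\re x_j$ persists for small $\varepsilon$, so it is enough to prove that $s\le K$.

Let $L$ be the line $\{\re x=-\varepsilon\}$ and put $p=\lfloor n/2\rfloor$. The polynomial $\eta\mapsto\im V(-\varepsilon+i\eta)$ is odd and has degree at most $n+1$. It is not identically zero, because $g(-\varepsilon)\neq0$. Hence it has at most $p$ positive zeros, and the curves $\Gamma_1,\dots,\Gamma_n$ together meet $L$ in at most $p$ points. On the other hand, by Proposition \ref{curves}, the curve $\Gamma_l$ starts to the right of $L$ if $l>k$, and ends to the left of $L$ if $l\le p$. Thus each $\Gamma_l$ with $k<l\le p$ meets $L$.

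As $t$ decreases from $h_+$, the point $x_j(t)$ moves to the left along the real axis as far as $a_j$, and then ascends $\Gamma_j$. The real part of this path crosses $L$ once if $j=k$, and does not cross it if $j>k$. There are four cases.
\begin{itemize}
\item If $j=0$, the path is real and $s=1$.
\item If $1\le j\le p$, the curves $\Gamma_l$ with $k<l\le p$ and $l\ne j$ account for at least $p-k$ points of $L$ when $j=k$, and for at least $p-k-1$ points when $j>k$. In both cases $s\le k+1$. The path starts to the right of $L$ and ends to its left, so $s$ is odd. Hence $s\le K$.
\item If $j>p$ and $j>k$, then $\Gamma_j$ meets $L$ in at most $\min(k,p)$ points, so $s\le k\le K$.
\item If $j=k>p$, then $s\le p+1\le k\le K$.
\end{itemize}

Consider now the sequence formed by the sign $+$, followed by the successive signs of $-\re x_j(t)$ for $-\infty<t<h_+$. It begins with $+$ and ends with $-$, so its number of changes is odd. This number is at most $K+1$, hence at most $K$. By \eqref{right} and our first observation, the signs of $\tilde\rho$ along $\Lambda$ form a subsequence of this sequence. Proposition \ref{petrov} shows that $S'$ has at most $K$ zeros. The same is true of $\lambda'(\alpha)$, because $\lambda=S^2/2$ and $dh/d\alpha=g(\alpha)>0$.

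Suppose that $g(0)>0$ and that the branch issues from $\alpha=0$. Then $h_-=0$, and $x_j$ is real near $t=0$ and changes sign there. The last change in the above sequence thus takes place at the endpoint of $\Lambda$, and is not a sign change of $\tilde\rho$. The bound becomes $K-1=2\lfloor k/2\rfloor$.

Finally, let $k=0$ and $g(0)>0$. By what we have just proved, the first branch has no turning point and the others have at most one. On any other bounded branch, $h_-$ is a positive maximum of $V$ on $[0,a_j]$, so it is attained at a zero of $g$. The same holds for $h_+=c_{j+1}$. As in the preceding section, Fatou's lemma shows that $S\to\infty$ at both ends of the branch. There is therefore exactly one turning point. \qed

\end{document}
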